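# Gaussian extremes at a point of maximal variance: a proof by counting cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki, Hashorva and Liu found the exact tail asymptotics of the supremum of a Gaussian process whose variance and correlation are regularly varying at the point of maximal variance. We give a short proof without the double-sum method. We divide by the number of unit cubes in which the rescaled process exceeds the level, condition on one Gaussian variable, and apply dominated convergence. The same argument gives a single formula for random fields. Their six theorems on planar fields then follow by evaluating constants.

## 1. Introduction

Let $\varphi$ and $\Psi$ be the standard normal density and tail. Let $\mathcal R_a$ be the class of functions regularly varying at $0$ with index $a>0$, with value $0$ at $0$. Write $v^{\leftarrow}$ for an asymptotic inverse of $v$. The relation $F\sim G$ near $0$ means that, for every $\varepsilon>0$, we have $(1-\varepsilon)G\le F\le(1+\varepsilon)G$ in a neighbourhood of $0$.

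Put $W_\alpha(t)=\sqrt2B_\alpha(t)-|t|^\alpha$, where $B_\alpha$ is fractional Brownian motion with Hurst index $\alpha/2$. The Pickands and Piterbarg constants are
$$
\mathcal H_\alpha=\lim_{S\to\infty}\frac1S\,\mathbb E\sup_{[0,S]}e^{W_\alpha},\qquad
\mathcal P_\alpha^\gamma(K)=\mathbb E\sup_{t\in K}e^{W_\alpha(t)-\gamma|t|^\alpha},\qquad
\mathcal P^\infty_\alpha(K)=1 .
$$

Throughout, $X$ is a continuous centered Gaussian field on a compact set $T$, with correlation $r$. Its standard deviation $\sigma$ attains its maximum only at $0$, and $\sigma(0)=1$. We study
$$
\Pi(u)=\mathbb P\Big(\sup_T X>u\Big)\Big/\Psi(u),\qquad u\to\infty .
$$

**Theorem 1.** *Let $K=[0,\infty)$ or $K=\mathbb R$, and let $T$ be a compact neighbourhood of $0$ in $K$. Suppose that, as $s,t\to0$,*
$$
1-r(s,t)\sim\rho^2(|s-t|),\qquad 1-\sigma(t)\sim v^2(|t|),\qquad \frac{v^2(|t|)}{\rho^2(|t|)}\to\gamma\in[0,\infty],
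$$
*where $\rho\in\mathcal R_{\alpha/2}$, $v\in\mathcal R_{\beta/2}$, $0<\alpha\le2$ and $\beta>0$. Then*
$$
\Pi(u)\sim
\begin{cases}
\displaystyle \mathcal H_\alpha\,\frac{v^{\leftarrow}(1/u)}{\rho^{\leftarrow}(1/u)}\int_K e^{-|x|^\beta}dx,&\gamma=0,\\[2mm]
\mathcal P_\alpha^\gamma(K),&\gamma\in(0,\infty].
\end{cases}
$$

For $K=[0,\infty)$ the integral is $\Gamma(1+1/\beta)$, and this is the main theorem of Dębicki, Hashorva and Liu [9, Theorem 2.1]. The case $K=\mathbb R$ is their Remark 2.2(i).

### Previous proofs

The power-law case is due to Piterbarg and Prisyazhnyuk [17], building on Pickands [15]. The proof in [9] uses the double-sum method [16]. It localizes with Piterbarg's inequality, cuts time into long blocks, and applies Bonferroni's inequalities. Adjacent and distant pairs of blocks are estimated separately, and the block length is then sent to infinity. Two central inputs, a uniform Pickands lemma and a uniform bound for double suprema, are imported from [10]. The planar theorems of [9] need long additional arguments, case by case.

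Hashorva, Kobelkov and Piterbarg [12] and Kobelkov and Piterbarg [14] also allow variances that are not regularly varying, which we do not treat. They use double sums together with Slepian's inequality. Double sums remain the method in recent work such as [13]. For stationary processes there are other proofs, by sojourn times (Berman [5]) and by discretization (Albin and Choi [3]).

### What is new

The contribution is the proof. Sections 2–4 prove Theorem 1 from three textbook facts, and also show that the constants exist and are finite and positive. No Pickands lemma, double-supremum bound or comparison inequality is quoted. There is no Bonferroni remainder, no estimate for adjacent blocks, and no block length or mesh to tune.

Section 5 obtains one formula in every dimension by the same argument. Section 6 deduces all six planar theorems of [9].

The starting point is Aldous's harmonic mean formula for the probability of a union [4]. Applied to grid points or sojourn times, it has been used for simulation [1] and for representations of $\mathcal H_\alpha$ [7]. Grid points leave a discretization error, and the reciprocal of a sojourn time is unbounded. We count *unit cubes containing an exceedance*. The formula is then exact for the continuous supremum, and its integrand is at most $1$.

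The conditioning in Lemma 1 is the classical one [15, 16]. The change of measure in Lemma 2, and the averaging that follows it, are modelled on Dieker and Yakir [11], who also suggested change of measure as a route to tail asymptotics.

## 2. Three standard facts

Positive constants $c,C$ may change from line to line and do not depend on $u$, which is always large.

**(F1) Borell–TIS inequality** [2, Theorem 2.1.1]. If $G$ is a continuous centered Gaussian field on a compact set, then $\mathbb E\max G<\infty$ and
$$
\mathbb P(\max G>\mathbb E\max G+x)\le \exp\big(-x^2/(2\max\operatorname{Var}G)\big),\qquad x>0 .
$$

**(F2) Dudley's bound** [2, Section 1.3]. Consider the continuous centered Gaussian fields on $[0,1]^d$ with $\operatorname{Var}(G(s)-G(t))\le C|s-t|^\kappa$, for fixed $C,\kappa>0$. The laws of $G-G(0)$ are tight in the uniform topology, and $\operatorname{osc}G=\max G-\min G$ has uniformly bounded mean. Applying (F1) to $G(s)-G(t)$ gives $\mathbb Ee^{b\operatorname{osc}G}\le C_b$ for every $b>0$.

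**(F3) Uniform convergence theorem and Potter's bounds** [6, Theorems 1.5.2 and 1.5.6]. Let $v\in\mathcal R_{\beta/2}$, $F(t)=v^2(|t|)$ and $p=v^{\leftarrow}(1/u)$. Then $u^2F(px)\to|x|^\beta$ locally uniformly, and for some $\kappa,\delta_0>0$,
$$
u^2F(px)\le C|x|^\kappa\quad(|x|\le1),\qquad u^2F(px)\ge c|x|^\kappa-C\quad(|px|\le\delta_0). \tag{1}
$$

The first bound extends to any bounded set of $x$. Both bounds survive decreasing $\kappa$, so we use one $\kappa$ throughout.

If $q=\rho^{\leftarrow}(1/u)$ and $v^2/\rho^2\to\gamma$, then $u^2F(q)\to\gamma$. By (F3), every limit point $z\in[0,\infty]$ of $q/p$ satisfies $z^\beta=\gamma$. Thus
$$
p/q\to\gamma^{-1/\beta}\in[0,\infty]. \tag{2}
$$
If $0<\gamma<\infty$, the indices of $v$ and $\rho$ are equal.

## 3. The contribution of one cube

For $k\in\mathbb Z^d$ let $Q_k=k+[0,1]^d$. A *box* is a product of intervals, possibly unbounded, that is a union of such cubes. Boxes $D_u\subset D$ *exhaust* $D$ if every cube of $D$ lies in $D_u$ for all large $u$.

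For a continuous function $Z$ on a box $D$, let $N(Z)$ be the number of cubes $Q_k\subset D$ with $\max_{Q_k}Z>0$. Put $J_k(Z)=1/N(Z)$ if $Q_k$ is one of these cubes, and $J_k(Z)=0$ otherwise. Whenever $N(Z)<\infty$,
$$
\mathbf 1\Big\{\sup_DZ>0\Big\}=\sum_{Q_k\subset D}J_k(Z). \tag{3}
$$

A *limit field with variogram $w$* is a continuous Gaussian field $W$ on $\mathbb R^d$ such that
$$
W(0)=0,\qquad \mathbb EW(t)=-w(t),\qquad \operatorname{Var}(W(s)-W(t))=2w(s-t).
$$
It may be degenerate. Fix such a field. For a box $D\supset Q_0$ and a continuous function $g$ on $D$, define
$$
h(D,g)=\int_{\mathbb R}e^y\,\mathbb EJ_0\big((W-g-y)|_D\big)\,dy .
$$
Clearly $h(D,g+a)=e^{-a}h(D,g)$ for constant $a$.

The integrand is at most $e^y\,\mathbb P(\max_{Q_0}(W-g)>y)$, whose integral is $\mathbb E\max_{Q_0}e^{W-g}$. Hence (F1) and dominated convergence give
$$
h(D,g)\le Ce^{-\min_{Q_0}g},\qquad h(D_S,g)\to h(D,g)\ \text{ if the boxes $D_S$ exhaust $D$}. \tag{4}
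$$

**Lemma 1.** *Let $Y_u$ be continuous centered Gaussian fields of unit variance on boxes $D_u\supset Q_0$. Let $g_u\ge0$ be continuous, and put*
$$
Z_u=u(Y_u-u)-g_u,\qquad w_u(s,t)=u^2\big(1-\mathbb EY_u(s)Y_u(t)\big).
$$
*Assume that*
$$
w_u(s,t)\le C|s-t|^\kappa\quad\text{whenever $s,t$ lie in a common cube.} \tag{5}
$$

*(a) For $u\ge u_0$, we have $\mathbb EJ_0(Z_u)\le C'\,\Psi(u)\exp(-\frac12\min_{Q_0}g_u)$. Here $u_0$ and $C'$ depend only on $C,\kappa,d$.*

*(b) Suppose also that the $D_u$ exhaust $D$, that $w_u(s,t)\to w(s-t)$ and $g_u\to g$ locally uniformly, and that*
$$
w_u(0,t)+g_u(t)\ge c|t|^\kappa-C\quad\text{on }D_u. \tag{6}
$$
*Then $\mathbb EJ_0(Z_u)/\Psi(u)\to h(D,g)$, and $h(D,g)>0$.*

**Proof.** Put $\xi=Y_u(0)$, $G=u(Y_u-\xi)$ and $\omega(t)=w_u(0,t)$. Then $G(0)=0$ and $\operatorname{Var}(G(s)-G(t))=2w_u(s,t)$. By (F2), the oscillation $O_k$ of $G$ on $Q_k$ satisfies $\mathbb Ee^{bO_k}\le C_b$.

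The conditional law of $Y_u$ given $\xi=z$ is the unconditional law of $Y_u+(1-\omega/u^2)(z-\xi)$. For $z=u-y/u$, the conditional law of $Z_u$ is therefore that of
$$
Z_{u,y}=G-\tau\omega-g_u-y,\qquad \tau=1-y/u^2-\xi/u .
$$
Consequently
$$
\mathbb EJ_0(Z_u)=\frac{\varphi(u)}u\int_{\mathbb R}e^{y-y^2/(2u^2)}\,\mathbb EJ_0(Z_{u,y})\,dy, \tag{7}
$$
and $\varphi(u)/u\sim\Psi(u)$.

(a) Let $\underline g=\min_{Q_0}g_u$. On $Q_0$ the function $\omega\ge0$ is uniformly bounded, so $-\tau\omega\le|y|/4+|\xi|$ there for $u\ge u_0$. Markov's inequality gives
$$
\mathbb EJ_0(Z_{u,y})\le\mathbb P\big(O_0+|\xi|>y-|y|/4+\underline g\big)\le C_b\,e^{-b(y-|y|/4+\underline g)} .
$$
Take $b=2$ for $y\ge0$ and $b=1/2$ for $y<0$. The integrand in (7) is then at most $Ce^{-|y|/4-\underline g/2}$, which proves (a).

(b) By this domination, it suffices to show that $\mathbb EJ_0(Z_{u,y})\to\mathbb EJ_0(Z)$ for almost every $y$, where $Z=(W-g-y)|_D$. Fix $y$ that is not an atom of any of the variables $\max_{Q_k}(W-g)$. This excludes only countably many values.

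*Near cubes.* On each bounded box containing $Q_0$ and contained in $D$, the field $G$ is tight by (F2), and its covariance converges to that of $W$. Also $\tau\to1$ in probability. So $Z_{u,y}\to Z$ in law, in the uniform topology on that box. Hence any finitely many of the indicators $\mathbf 1\{\max_{Q_k}Z_{u,y}>0\}$ converge jointly in law to those of $Z$.

*Far cubes.* Let $\Lambda_k$ be the minimum of $\omega/2+g_u$ on $Q_k$, attained at $t_k$. Then $\operatorname{Var}G(t_k)=2\omega(t_k)\le4\Lambda_k$. On the event $\{\tau\ge1/2\}$,
$$
\max_{Q_k}Z_{u,y}\le G(t_k)+O_k-\Lambda_k-y .
$$
Using (6) in the last step, we get
$$
\begin{aligned}
\mathbb P\Big(\tau\ge\tfrac12,\ \max_{Q_k}Z_{u,y}>0\Big)
&\le\mathbb P\big(G(t_k)>\Lambda_k/2\big)+\mathbb P\big(O_k>\Lambda_k/2+y\big)\\
&\le e^{-\Lambda_k/32}+Ce^{-y-\Lambda_k/2}\le C_y\,e^{-c|k|^\kappa}.
\end{aligned}
$$
Letting $u\to\infty$ gives the same bound for $\mathbb P(\max_{Q_k}Z>0)$.

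This bound is summable in $k$, and $0\le J_0\le1$. So ignoring the cubes with $|k|>L$ changes each of $\mathbb EJ_0(Z_{u,y})$ and $\mathbb EJ_0(Z)$ by at most
$$
\mathbb P(\tau<1/2)+C_y\sum_{|k|>L}e^{-c|k|^\kappa}.
$$
Let $u\to\infty$ and then $L\to\infty$ to obtain the required convergence.

The bound also shows that $N(Z)<\infty$ almost surely. For $y<-g(0)$ we have $Z(0)>0$, and hence $J_0(Z)>0$ almost surely. Thus $h(D,g)>0$. ∎

The constants are identified by applying (3) to the limit field.

**Lemma 2.** *The set function $\mu(E)=\mathbb E\sup_Ee^W$ is translation invariant. If $g$ is continuous on a box $D$ and $\sum_{Q_k\subset D}e^{-\min_{Q_k}g}<\infty$, then*
$$
\mathbb E\sup_De^{W-g}=\sum_{Q_k\subset D}h\big(D-k,\ g(k+\cdot)\big).
$$

**Proof.** Fix $k\in\mathbb R^d$. Under the probability measure $e^{W(k)}d\mathbb P$, the Gaussian field $W(k+t)-W(k)$ keeps its covariance and has mean
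$$
-w(k+t)+w(k)+\operatorname{Cov}\big(W(k+t)-W(k),W(k)\big)=-w(t).
$$
It therefore has the law of $W$. Substituting $y+W(k)$ for $y$ gives, for measurable $\Phi\ge0$,
$$
\int e^y\,\mathbb E\Phi\big(W(k+\cdot)-y\big)\,dy=\int e^y\,\mathbb E\Phi(W-y)\,dy. \tag{8}
$$
Since $\int e^y\mathbf 1\{x>y\}\,dy=e^x$, this shows that $\mu$ is translation invariant. It follows that
$$
\int e^y\,\mathbb EN\big((W-g-y)|_D\big)\,dy\le\mu(Q_0)\sum_{Q_k\subset D}e^{-\min_{Q_k}g}<\infty .
$$
So (3) applies to $(W-g-y)|_D$ almost surely, for almost every $y$. Take expectations, integrate against $e^y\,dy$, and apply (8) to the $k$th term. ∎

In particular, let $W=W_\alpha$. Lemma 2 and (4) give, along integers $S\to\infty$,
$$
\frac1S\,\mathbb E\sup_{[0,S]}e^{W_\alpha}=\int_0^1h\big([0,S]-\lfloor Sz\rfloor,\,0\big)\,dz\longrightarrow h(\mathbb R,0). \tag{9}
$$
The expectation is monotone in $S$, so the limit holds along real $S$ too. Thus $\mathcal H_\alpha=h(\mathbb R,0)$.

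## 4. Proof of Theorem 1

Put $p=v^{\leftarrow}(1/u)$, $q=\rho^{\leftarrow}(1/u)$ and $\lambda=p/q$. As the unit of time take $a=q$ if $\gamma=0$, and $a=p$ if $\gamma>0$. By (2), $a/q$ is bounded.

Fix $\delta>0$ so small that $K\cap[-\delta,\delta]\subset T$, and that on this set $\sigma\ge1/2$ and the two assumed equivalences hold within a factor $2$. Also require $2\delta\le\delta_0$ in (1), for both $v$ and $\rho$. Let $D_u$ be the largest box in $K$ with $aD_u\subset[-\delta,\delta]$, and set
$$
Y_u(t)=\frac{X(at)}{\sigma(at)},\qquad g_u(t)=u^2\Big(\frac1{\sigma(at)}-1\Big).
$$
Then $Z_u(t)>0$ exactly when $X(at)>u$.

On $T\setminus aD_u$ the variance is bounded away from $1$, uniformly in large $u$. Hence (F1) and (3) give
$$
\Pi(u)=\sum_k\pi_u(k)+o(1),\qquad \pi_u(k)=\frac{\mathbb EJ_0(Z_u(k+\cdot))}{\Psi(u)}, \tag{10}
$$
where $\pi_u(k)=0$ if $Q_k\not\subset D_u$. By (1), all the translates $Z_u(k+\cdot)$ satisfy (5) with the same constants.

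**The case $\gamma=0$.** Here $\lambda\to\infty$, and (1) gives, on $D_u$,
$$
w_u(s,t)\ge c|s-t|^\kappa-C,\qquad g_u(t)\ge c|t/\lambda|^\kappa-C .
$$
Fix $x$ in the interior of $K$ and let $k=\lfloor\lambda x\rfloor$. Then $ak\to0$, and the boxes $D_u-k$ exhaust $\mathbb R$. By (F3), locally uniformly,
$$
w_u(k+s,k+t)\to|s-t|^\alpha,\qquad g_u(k+t)\to|x|^\beta .
$$
The lower bound on $w_u$ gives (6). So Lemma 1(b) and (9) yield $\pi_u(\lfloor\lambda x\rfloor)\to e^{-|x|^\beta}\mathcal H_\alpha>0$. By Lemma 1(a), $\pi_u(\lfloor\lambda x\rfloor)\le Ce^{-c|x|^\kappa}$ for all $x$. Dominated convergence gives
$$
\frac1\lambda\sum_k\pi_u(k)=\int_K\pi_u(\lfloor\lambda x\rfloor)\,dx\longrightarrow\mathcal H_\alpha\int_Ke^{-|x|^\beta}dx .
$$

**The case $\gamma>0$.** Here $\lambda\to\ell=\gamma^{-1/\beta}<\infty$, and the $D_u$ exhaust $K$. By (F3),
$$
w_u(s,t)\to|\ell(s-t)|^\alpha,\qquad g_u(t)\to|t|^\beta,\qquad g_u(t)\ge c|t|^\kappa-C,
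$$
with locally uniform convergence. For each fixed $k$, Lemma 1(b) applies to $Z_u(k+\cdot)$ with limit field $W_\alpha(\ell t)$. By Lemma 1(a), $\pi_u(k)\le Ce^{-c|k|^\kappa}$. Dominated convergence and Lemma 2 give
$$
\sum_k\pi_u(k)\longrightarrow\sum_{Q_k\subset K}h\big(K-k,|k+\cdot|^\beta\big)=\mathbb E\sup_{t\in K}e^{W_\alpha(\ell t)-|t|^\beta}<\infty .
$$
If $\gamma=\infty$, then $\ell=0$ and the limit is $1$. Otherwise $\beta=\alpha$, and the substitution $s=\ell t$ identifies the limit as $\mathcal P_\alpha^\gamma(K)$. ∎

## 5. Random fields

Products, quotients and integer parts of vectors are taken coordinatewise. Let $p=p(u)\in(0,\infty)^d$ tend to $0$. We say that $F\ge0$ has *profile $f$ at scale $p$* if $f$ is continuous, $u^2F(px)\to f(x)$ locally uniformly on $\mathbb R^d$, and (1) holds.

Write $d=m+n$ and $t=(t',t'')\in\mathbb R^m\times\mathbb R^n$. We allow $m=0$ or $n=0$.

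**Theorem 2.** *Let $T$ be a compact neighbourhood of $0$ in $\mathbb R^d$, and suppose that near $0$*
$$
1-r(s,t)\sim R(s-t),\qquad 1-\sigma(t)\sim V(t).
$$
*Let $R$ have profile $w$ at scale $q$, where $w$ is the variogram of a limit field $W$. Let $V$ have profile $f$ at scale $p$. Suppose that every coordinate of $\lambda=p'/q'$ tends to $\infty$, and that $p''/q''\to\ell\in[0,\infty)^n$. Then*
$$
\Pi(u)\sim\lambda_1\cdots\lambda_m\int_{\mathbb R^m}H(x)\,dx,\qquad
H(x)=\lim_{S\to\infty}S^{-m}\,\mathbb E\sup_{s\in[0,S]^m,\ z\in\mathbb R^n}e^{W(s,\ell z)-f(x,z)} .
$$
*The limit exists, and the integral is finite and positive. For $m=0$ there is no integration.*

**Proof.** Take $a=(q',p'')$ and define $D_u,Y_u,g_u$ as in Section 4, with $[-\delta,\delta]^d$ in place of $[-\delta,\delta]$. Then (5) and (10) hold for the same reasons, and (1) gives
$$
w_u(s,t)\ge c|s'-t'|^\kappa-C,\qquad g_u(t)\ge c|t'/\lambda|^\kappa+c|t''|^\kappa-C .
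$$
Fix $x\in\mathbb R^m$ and $j\in\mathbb Z^n$, and let $k=(\lfloor\lambda x\rfloor,j)$. These two bounds give (6) for $Z_u(k+\cdot)$. The boxes $D_u-k$ exhaust $\mathbb R^d$, and locally uniformly
$$
w_u(k+s,k+t)\to w\big(s'-t',\ell(s''-t'')\big),\qquad g_u(k+t)\to g_{x,j}(t):=f(x,j+t'').
$$
Define $h$ using the limit field $W(t',\ell t'')$. By Lemma 1, $\pi_u(k)\to h(\mathbb R^d,g_{x,j})>0$, and $\pi_u(k)\le Ce^{-c|x|^\kappa-c|j|^\kappa}$ for all $x,j$. Hence
$$
\frac{\Pi(u)}{\lambda_1\cdots\lambda_m}\longrightarrow\int_{\mathbb R^m}\sum_jh(\mathbb R^d,g_{x,j})\,dx\in(0,\infty).
$$
For integer $S$ and $D=[0,S]^m\times\mathbb R^n$, Lemma 2 shows that the expression whose limit defines $H(x)$ equals
$$
\int_{(0,1)^m}\sum_jh\big(D-(\lfloor Sz\rfloor,0),\,g_{x,j}\big)\,dz .
$$
Since $f(x,z)\ge c|z|^\kappa-C$, (4) shows that this tends to $\sum_jh(\mathbb R^d,g_{x,j})$. Monotonicity again handles real $S$. ∎

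## 6. The six planar theorems

In [9, Section 3], $T=[-T_1,T_1]\times[-T_2,T_2]$, $R=R_0\circ A$ and $V=V_0\circ B$. Here $A$ and $B$ are matrices, $B$ is invertible, and
$$
R_0(s,t)=\rho_1^2(|s|)+\rho_2^2(|t|),\qquad V_0(s,t)=v_1^2(|s|)+v_2^2(|t|),
$$
with $\rho_i\in\mathcal R_{\alpha_i/2}$, $0<\alpha_i\le2$, and $v_i\in\mathcal R_{\beta_i/2}$. The following limits at $0$ are assumed to exist in $[0,\infty]$:
$$
\gamma_i=\lim v_i^2/\rho_i^2,\qquad \eta=\lim\rho_2^2/\rho_1^2,\qquad \theta=\lim v_2^2/v_1^2 .
$$

Put $p_i=v_i^{\leftarrow}(1/u)$, $q_i=\rho_i^{\leftarrow}(1/u)$, $\lambda_i=p_i/q_i$, and
$$
B_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
L_i=\begin{cases}2\Gamma(1+1/\beta_i)\mathcal H_{\alpha_i}\lambda_i,&\gamma_i=0,\\ \mathcal P_{\alpha_i}^{\gamma_i}(\mathbb R),&\gamma_i>0.\end{cases}
$$
Let $U(s,t)$ be the sum of independent processes $W_{\alpha_1}(s)$ and $W_{\alpha_2}(t)$.

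By (F3), $R_0$ has profile $|s|^{\alpha_1}+|t|^{\alpha_2}$ at scale $q$, which is the variogram of $U$. Likewise $V_0$ has profile $|s|^{\beta_1}+|t|^{\beta_2}$ at scale $p$. The following rule is immediate from the definition.

> If $F$ has profile $f$ at scale $p$, and $\operatorname{diag}(p)^{-1}B\operatorname{diag}(\tilde p)$ tends to an invertible matrix $B_\infty$, then $F\circ B$ has profile $f\circ B_\infty$ at scale $\tilde p$.

All limits of ratios of scales below come from (2). We permute coordinates when Theorem 2 requires it.

### 6.1. Theorem 3.1 of [9]: $A=B=I$

The expectation and the integral in Theorem 2 factor over the two coordinates. Hence $\Pi(u)\sim L_1L_2$ for all $\gamma_1,\gamma_2$.

### 6.2. Theorem 3.3 of [9]: $A=I$, $B=B_b$, $0<\eta<\infty$, $\theta=0$

Here $\alpha_1=\alpha_2=\alpha$ and $q_2/q_1\to\eta^{-1/\alpha}$. Put $\bar b=b\eta^{-1/\alpha}$ and $\nu=1+|\bar b|^\alpha$.

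Apply Theorem 2 to $X(s-bt,t)$. For this field $V=V_0$ and $R=R_0\circ B_b^{-1}$, so the limit field is $W(s,t)=U(s-\bar bt,t)$. The process $W(0,t)$ has the law of $W_\alpha(\nu^{1/\alpha}t)$.

Let $\Delta=\{(s-\bar bt,t):0\le s,t\le1\}$, a parallelogram of area $1$. The set function $\mu(E)=\mathbb E\sup_Ee^U$ is monotone, subadditive and, by Lemma 2, translation invariant.

**(i) If $\gamma_1=\gamma_2=0$, then $\Pi(u)\sim L_1L_2$.** Indeed, $H(x)=e^{-f(x)}\lim S^{-2}\mu(S\Delta)$. For fixed $L$, cover $S\Delta$ by $(1+o(1))S^2/L^2$ translates of $[0,L]^2$. This gives
$$
\lim_{S\to\infty} S^{-2}\mu(S\Delta)\le L^{-2}\mu([0,L]^2)\xrightarrow[L\to\infty]{}\mathcal H_\alpha^2 .
$$
Covering $[0,S]^2$ by translates of $L\Delta$ gives the reverse inequality.

**(ii) If $\gamma_2=0<\gamma_1$, then $\Pi(u)\sim2\Gamma(1+1/\beta_2)\,\mathcal H^*\lambda_2$.** This is Theorem 2 with $m=1$. For $\gamma_1=\infty$ it gives $\mathcal H^*=\nu^{1/\alpha}\mathcal H_\alpha$. For finite $\gamma_1$ it gives
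$$
\mathcal H^*=\lim_{S\to\infty}\frac1S\,\mathbb E\sup_{s\in\mathbb R,\ 0\le t\le S}e^{U(s,t)-\gamma_1|s+\bar bt|^\alpha}.
$$
The definition in [9] also imposes $|s+\bar bt|\le S$. Cover the omitted region by translates of $\Delta$. The restriction then changes the expectation by at most $2\lceil S\rceil\mu(\Delta)\sum_{j\ge\lfloor S\rfloor}e^{-\gamma_1j^\alpha}=o(S)$, so the constants agree.

The statement of this part in [9] has $\beta_1$ and $\lambda_1$ in place of $\beta_2$ and $\lambda_2$. That is a misprint: the proof there obtains the formula above.

**(iii) If $\gamma_1=\infty$ and $\gamma_2>0$, then $\Pi(u)\to\mathcal P_\alpha^{\gamma_2/\nu}(\mathbb R)$.** This is Theorem 2 with $m=0$ and $\ell=(0,\gamma_2^{-1/\beta_2})$.

### 6.3. Theorems 3.5 and 3.7 of [9]: $A=I$, $0<\theta<\infty$

Theorem 3.5 assumes $B=B_b$ and $\eta=0$. Theorem 3.7 allows any invertible $B$ and assumes $0<\eta<\infty$. We treat them together.

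Here $\beta_1=\beta_2=\beta$ and $p_2/p_1\to\theta^{-1/\beta}$. At scale $(p_1,p_1)$, the function $V$ has profile
$$
f(x)=|(Bx)_1|^\beta+\theta|(Bx)_2|^\beta .
$$
Apply Theorem 2 with $W=U$, using $p_1/q_1\to\gamma_1^{-1/\beta}$ and $p_1/q_2\to(\theta/\gamma_2)^{1/\beta}$.

**Parts 3.5(i) and 3.7(i).** Let $\gamma_1=\gamma_2=0$. Since $\int e^{-f}=4\Gamma(1+1/\beta)^2\theta^{-1/\beta}/|\det B|$, we get
$$
\Pi(u)\sim L_1L_2/|\det B| .
$$

**Part 3.7(ii).** If $\gamma_1=\gamma_2=\infty$, then $\ell=0$ and $\Pi(u)\to1$. If $\gamma_1,\gamma_2\in(0,\infty)$, then $\gamma_2/\theta=\gamma_1/\eta$, and the substitution $(s,t)=\ell z$ gives
$$
\Pi(u)\to\mathbb E\sup_{(s,t)\in\mathbb R^2}e^{U(s,t)-\gamma_1f(s,\eta^{-1/\beta}t)} .
$$

**Part 3.5(ii).** Let $B=B_b$. Then $\min_zf(x,z)=M|x|^\beta$, where
$$
M=\min_{z\in\mathbb R}\big(|1+bz|^\beta+\theta|z|^\beta\big)>0 .
$$
If $\gamma_1=0<\gamma_2<\infty$, the substitution $(s,t)=(\theta/\gamma_2)^{1/\beta}(x,z)$ gives
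$$
\Pi(u)\sim\mathcal H_{\alpha_1}\lambda_1\Big(\frac{\gamma_2}\theta\Big)^{1/\beta}\int_{\mathbb R}\mathbb E\sup_{t\in\mathbb R}e^{W_\beta(t)-(\gamma_2/\theta)f(s,t)}\,ds .
$$
The integral is the constant $\mathcal I_\beta$ of [9], where the factor $e^{-\gamma_2M|s|^\beta/\theta}$ is written outside the expectation. The endpoint $\gamma_2=\infty$, printed there in this part as well, belongs to part (iii).

**Parts 3.5(iii) and (iv).** Let $B=B_b$ and $\gamma_2=\infty$. The Gaussian term no longer depends on the second variable, so we may minimize $f$ over it. This gives
$$
\Pi(u)\sim\begin{cases}M^{-1/\beta_1}L_1,&\gamma_1=0,\\ \mathcal P_{\alpha_1}^{M\gamma_1}(\mathbb R),&\gamma_1>0.\end{cases} \tag{11}
$$

### 6.4. Theorems 3.8 and 3.9 of [9]: $A=\operatorname{diag}(1,0)$

Theorem 3.8 asserts (11) with $M=1$ when $B=I$. Theorem 3.9 asserts (11), with $M$ as above, when $B=B_b$ and $0<\theta<\infty$.

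On a small square $[-\delta,\delta]^2$, points with the same first coordinate have correlation $1$. By continuity, almost surely $X(s,t)/\sigma(s,t)=X(s,0)/\sigma(s,0)$ throughout the square. So $X$ exceeds $u>0$ on the square exactly when the process
$$
X^*(s)=\sigma^*(s)\frac{X(s,0)}{\sigma(s,0)},\qquad \sigma^*(s)=\max_{|t|\le\delta}\sigma(s,t),
$$
does so on $[-\delta,\delta]$. By (F1), the rest of $T$ contributes $o(\Psi(u))$.

Let $t(s)$ attain the maximum defining $\sigma^*(s)$. Uniqueness of the maximum of $\sigma$ implies $t(s)\to0$ as $s\to0$. Therefore
$$
V(s,t(s))\sim1-\sigma^*(s)\le1-\sigma(s,0)\sim v_1^2(|s|).
$$
If $B=I$, then $V(s,t)\ge v_1^2(|s|)$, so $1-\sigma^*(s)\sim v_1^2(|s|)$.

If $B=B_b$ and $0<\theta<\infty$, the same display and Potter's bounds give $t(s)=O(|s|)$. Moreover, locally uniformly in $z$,
$$
\frac{1-\sigma(s,sz)}{v_1^2(|s|)}\to|1+bz|^{\beta_1}+\theta|z|^{\beta_1}.
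$$
Thus $1-\sigma^*(s)\sim Mv_1^2(|s|)$ in both cases. Theorem 1, applied to $X^*$ with $K=\mathbb R$ and $v^2=Mv_1^2$, gives (11). ∎

**Remark.** The far-cube estimate in Lemma 1 plays the role of the anticlustering condition in the extreme value theory of time series [8].

## References

1. R. J. Adler, J. H. Blanchet, J. Liu, Efficient Monte Carlo for high excursions of Gaussian random fields, *Ann. Appl. Probab.* 22 (2012); arXiv:1005.0812.
2. R. J. Adler, J. E. Taylor, *Random Fields and Geometry*, Springer, 2007.
3. J. M. P. Albin, H. Choi, A new proof of an old result by Pickands, *Electron. Commun. Probab.* 15 (2010), 339–345.
4. D. Aldous, The harmonic mean formula for probabilities of unions: applications to sparse random graphs, *Discrete Math.* 76 (1989), 167–176.
5. S. M. Berman, Sojourns and extremes of stationary processes, *Ann. Probab.* 10 (1982), 1–46.
6. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
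7. K. Bisewski, E. Hashorva, G. Shevchenko, The harmonic mean formula for random processes, arXiv:2106.11707.
8. R. A. Davis, T. Hsing, Point process and partial sum convergence for weakly dependent random variables with infinite variance, *Ann. Probab.* 23 (1995), 879–917.
9. K. Dębicki, E. Hashorva, P. Liu, Extremes of Gaussian random fields with regularly varying dependence structure, arXiv:1605.08946. Numbering and misprints refer to the May 2016 version.
10. K. Dębicki, E. Hashorva, P. Liu, Uniform tail approximation of homogenous functionals of Gaussian fields, *Adv. Appl. Probab.* 49 (2017); arXiv:1607.01430.
11. A. B. Dieker, B. Yakir, On asymptotic constants in the theory of extremes for Gaussian processes, *Bernoulli* 20 (2014), 1600–1619.
12. E. Hashorva, S. G. Kobelkov, V. I. Piterbarg, On maximum of Gaussian process with unique maximum point of its variance, arXiv:1901.09753.
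13. P. Ievlev, T. Shashkov, S. Novikov, Asymptotic behavior of path functionals for vector-valued Gaussian processes at high levels, arXiv:2607.16502.
14. S. G. Kobelkov, V. I. Piterbarg, On maximum of Gaussian random field having unique maximum point of its variance, arXiv:1904.05563.
15. J. Pickands III, Upcrossing probabilities for stationary Gaussian processes, *Trans. Amer. Math. Soc.* 145 (1969), 51–73.
16. V. I. Piterbarg, *Asymptotic Methods in the Theory of Gaussian Processes and Fields*, American Mathematical Society, 1996.
17. V. I. Piterbarg, V. P. Prisyazhnyuk, Asymptotic behavior of the probability of a large excursion for a nonstationary Gaussian process, *Teor. Veroyatnost. i Mat. Statist.* 18 (1978).
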